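# Large Cellular Networks Are Interference-Limited: An Approximate Capacity Region for Interfering Multiple-Access Channels with Path Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approximate capacity region is established for the uplink of a planar cellular network in which every transmitter reaches every base station, with power-law path loss and static fading. All nodes know the channel perfectly and may use arbitrary codes. It is shown that if the network is larger than the range of a transmitter, then the capacity per cell is bounded independently of the transmit power. Treating inter-cell interference as noise achieves the capacity region to within a gap per cell that does not depend on the power, the number of cells or the in-cell gains. With $q$ users per cell and $L$ subcarriers with independent phases, the expected gap is $O(\log(2q+\log L))$. The dependence on $L$ is tight: for bounded in-cell gains, the capacity per cell is of order $\log(2+\min\{\mathsf{SNR},\log L\})$. Consequently, the saturation of spectral efficiency at high power is a property of the channel. No form of interference alignment removes it, and only diversity that is doubly exponential in the target spectral efficiency raises it.

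## I. Introduction

The spectral efficiency of a cellular network stops growing once inter-cell interference dominates the noise. Information theory has given reasons to doubt that this limit is fundamental. Interference alignment gives each cell half of a degree of freedom (DoF) in a generic network of fixed size [2], [3]. With unlimited fading diversity, each cell obtains about half of its interference-free rate at every SNR [4].

Approximate capacity results, in turn, have mostly concerned small or sparsely connected networks. Pang and Varanasi [1], extending the work of Etkin, Tse and Wang [5], approximated the capacity region of two multiple-access channels (MACs) with one interfering transmitter in each. Such a model describes a larger network when the omitted links are at the noise level.

In a large network, however, raising the power lifts more and more links above the noise. This paper keeps all of those links and shows that they determine the capacity. The main results are as follows.

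#### 1) An outer bound that does not grow with the power

On average over the cells, the rates of any code exceed by only a constant the MAC bounds evaluated at the power where interference from a neighboring cell reaches the noise level (Theorem 2).

#### 2) Constant gap to the capacity region

Gaussian codebooks, joint decoding within each cell, and treating other cells as noise achieve the capacity region to within a constant per cell (Theorem 3). No condition relating the direct gains to the cross gains is needed.

#### 3) The value of channel diversity

With $L$ subcarriers, the high-power capacity per cell is of order $\log\log L$ (Theorem 4). This connects the static network, where it is bounded, to the ergodic network of [4], where it grows like $\log\mathsf{SNR}$.

#### 4) A saturation lemma for arbitrary codebooks

The converse rests on an inequality showing that a sum of many codewords hides a Gaussian vector (Lemma 3). Its constants do not depend on the block length, and it applies to lattice codes as well as random ones.

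### A. Related Previous Works

Lozano, Heath and Andrews [6] showed that spectral efficiency saturates when the interference from outside a cluster is treated as noise. Baccelli, El Gamal and Tse [7] studied spatial networks restricted to Gaussian point-to-point codes. Neither result excludes structured codes. Scaling laws such as [8] use cut-set bounds, which grow with the power.

Treating interference as noise is optimal to within a constant gap when each direct SNR exceeds the product of the strongest incoming and outgoing INRs [9]. This condition fails in any fixed geometry at high power. Cellular extensions appear in [10]. Converses that eliminate the gains of alignment, such as [10] and [11], assume finite-precision channel knowledge. Suh and Tse [12] constructed alignment schemes for multi-carrier cellular networks. Li and Özgür [13] and Sun and Luo [14] bounded the DoF of linear schemes with finite diversity. To our knowledge, no power-independent bound was known for arbitrary codes with perfect channel knowledge.

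The proof borrows several ideas.

- That repeated convolution saturates entropy at certain scales underlies Hochman's inverse theorem [15], whose constants depend on the dimension.
- Lemma 2 combines Maurey's sampling argument with the isolation of the linear Hermite component, as in $K$-convexity theory [16]. Its coupling comes from filtering theory and stochastic localization [17], [18].
- The entropy inequalities for sums are of the type studied in [19].
- The balancing of covariances is in the spirit of operator scaling [20].
- Lemma 1 follows the use of spectral gaps for dimension expansion in [21].
- The scheme in Theorem 4 is a clustered, finite-diversity version of [4].

### B. Notations

Logarithms are natural. The Euclidean norm is $|\cdot|$ and the operator norm is $\|\cdot\|$. Inequalities between symmetric matrices refer to the positive semidefinite order. For a set $\Omega$ of users, $R(\Omega)=\sum_{u\in\Omega}R_u$. The letter $C$ denotes constants that depend only on the parameters $\gamma,\gamma',A$ introduced below, unless stated otherwise.

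Section II defines the model. Section III states the results, and Section IV concludes. The longer proofs are in the appendices.

## II. Channel Model and Problem Formulation

**Definition 1.** A cellular uplink has $N=W^2$ cells indexed by $j\in\{1,\dots,W\}^2$. Cell $j$ has one receiver and a nonempty set $\mathcal U_j$ of at most $q$ transmitters. On subcarrier $a\in\{1,\dots,L\}$ at time $t$, receiver $j$ observes
$$Y_j(a,t)=\sum_u\sqrt{g_{ju}}\,e^{i\theta_{ju}(a)}X_u(a,t)+Z_j(a,t),$$
where the sum is over all users and the noises are i.i.d. $\mathcal{CN}(0,1)$.

- The in-cell gains $g_{ju}\ge0$, $u\in\mathcal U_j$, are arbitrary.
- For $u\in\mathcal U_k$ with $k\ne j$, the gain is $g_{ju}=f_{ju}|j-k|^{-\gamma}$, where $\gamma>2$ and
$$\mathbb E f_{ju}\le A,\qquad \mathbb E f_{ju}^{-1/2}\le A. \tag{1}$$
- The phases $\theta_{ju}(a)$ are i.i.d. uniform and independent of the gains.

The channel is drawn once, stays fixed for all time, and is known to every node.

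The factors $f_{ju}$ may be deterministic or arbitrarily dependent. They account for the positions of users inside their cells and for hexagonal layouts. Condition (1) admits Rayleigh fading and log-normal shadowing, so $L=1$ includes the usual static narrowband model.

**Definition 2.** A code of block length $n$ assigns to user $u$ an independent uniform message with $nLR_u$ nats. Each codeword satisfies $\sum_{a,t}|x_u(a,t)|^2\le nLP$. Receiver $j$ decodes the messages of $\mathcal U_j$. For a given channel realization, the capacity region $\mathcal C$ is the closure of the set of rate tuples achievable with vanishing average error probability. The sum capacity is denoted $C_\Sigma$.

With this normalization, $P$ is the nominal INR between adjacent cells. Fix any $\gamma'\in(0,\gamma)$. The network is called *large* if
$$P\le W^{\gamma'}. \tag{2}$$
In words, a typical signal falls below the noise before it has crossed the network. For every fixed $P$, condition (2) holds for all sufficiently large $W$.

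## III. Results

All bounds are expressed through one set function.

**Definition 3.** Let $p=\min\{P,1\}$. For $\Omega\subseteq\mathcal U_j$, let
$$G_\Omega=\sum_{u\in\Omega}g_{ju},\qquad \mathsf B_\Omega=\log(1+pG_\Omega).$$
The *excess* of a rate tuple $R$ in cell $j$ is $e_j(R)=\max_{\Omega\subseteq\mathcal U_j}\big(R(\Omega)-\mathsf B_\Omega\big)$. It is nonnegative, since $\Omega$ may be empty.

Note that $\mathsf B_\Omega$ does not depend on $P$ once $P\ge1$.

### A. Inner Bound

**Theorem 1.** *Let $I_j=p\sum_{u\notin\mathcal U_j}g_{ju}$. Let $\mathcal R_{\rm in}$ be the set of nonnegative tuples with*
$$R(\Omega)\le\log\Big(1+\frac{pG_\Omega}{1+I_j}\Big)\quad\text{for all } j \text{ and } \Omega\subseteq\mathcal U_j .$$
*Then $\mathcal R_{\rm in}\subseteq\mathcal C$, and $\mathbb E\log(1+I_j)\le\log(1+Cq)$.*

*Proof.* All users employ i.i.d. Gaussian codebooks of power $p$. Each receiver then sees a Gaussian MAC with noise power $1+I_j$, whose capacity region is the stated one [22]. Since $\gamma>2$, we have $\mathbb EI_j\le qA\sum_{z\in\mathbb Z^2\setminus\{0\}}|z|^{-\gamma}\le Cq$. Jensen's inequality completes the proof. ∎

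### B. Outer Bound

**Theorem 2.** *For every large network there is a function $\Delta$ of the channel realization, with*
$$\mathbb E\Delta\le C\log(2q+\log L),$$
*such that every $R\in\mathcal C$ satisfies*
$$\frac1N\sum_je_j(R)\le\Delta .$$
*In particular, $C_\Sigma\le\sum_j\log(1+G_{\mathcal U_j})+N\Delta$.*

*Proof.* The details are in Appendices A–C, and the plan is as follows. To each group of cells we attach two covariance matrices, a *floor* $S$ and a *ceiling* $T$, with $S\le T\le\Pi S$. Adding Gaussian noise of covariance $S$ barely increases the entropy of the interference. The codewords carry little information above Gaussian noise of covariance $T$. Thus $\Pi$ acts as an effective SNR, and initially $\Pi=P$.

The interferers at distance slightly more than $\Pi^{1/\gamma}$ are individually below the floor, but there are many of them. We show that they allow the floor to be raised, which replaces $\Pi$ by a smaller power of $\Pi$ at a cost polynomially small in $\Pi$. This step is repeated on smaller and smaller groups of cells until $\Pi$ is bounded. The costs have a bounded sum. ∎

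**Remark 1.** The average over cells cannot be dropped, because one cell attains $\log(1+PG_{\mathcal U_j})$ when all the others are silent. A condition such as (2) is also needed, because alignment yields positive DoF per cell when $W$ is fixed and $P\to\infty$ [3].

**Remark 2.** Complex phases cannot be arbitrary. If all cross coefficients are real and all direct coefficients are imaginary, real signaling avoids interference entirely; see [23].

For a real-valued channel with $L=1$ there is no such exception. The matrices $O_{ju}$ of Appendix A are then $\pm I$, so Lemma 1 holds with $\mathcal P$ the identity and $\lambda=0$. If also $f_{ju}\in[1/A,A]$, the same proof gives Theorem 2 for *every* choice of gains and signs, with $\Delta\le C\log(2q)$ and the usual factor $\frac12$ in $\mathsf B_\Omega$.

### C. Constant Gap

**Theorem 3.** *For every large network there is a function $\Delta'$ of the channel realization, with $\mathbb E\Delta'\le C\log(2q+\log L)$, that has the following property. For every $R\in\mathcal C$ there is $\tilde R\in\mathcal R_{\rm in}$ with $\tilde R_u\le R_u$ for all $u$ and*
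$$\frac1N\sum_u(R_u-\tilde R_u)\le\Delta' .$$

*Proof.* Let $b_j(\Omega)$ be the right side of the inequality in Theorem 1. It is a polymatroid rank function, and $b_j(\Omega)\ge\mathsf B_\Omega-\log(1+I_j)$. By Edmonds' formula [24], the largest value of $\tilde R(\mathcal U_j)$ over points $\tilde R\le R$ of this polymatroid is
$$\min_{\Omega\subseteq\mathcal U_j}\big(b_j(\Omega)+R(\mathcal U_j\setminus\Omega)\big)\ \ge\ R(\mathcal U_j)-e_j(R)-\log(1+I_j).$$
Sum over $j$, and take $\Delta'=\Delta+\frac1N\sum_j\log(1+I_j)$. ∎

### D. The Role of Diversity

**Theorem 4.** *Suppose that all in-cell gains lie in $[1/A,A]$ and that $1\le P\le W^{\gamma'}$. There are constants $c_1,c_2>0$, depending only on $\gamma,\gamma',A,q$, such that*
$$c_1\log\big(2+\min\{P,\log L\}\big)\le\frac{\mathbb E\,C_\Sigma}{N}\le c_2\log\big(2+\min\{P,\log L\}\big).$$

*Proof.* The upper bound is the smaller of the bound in Theorem 2 and the interference-free bound $\log(1+qAP)$. The lower bound is proved in Appendix D. ∎

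**Remark 3.** If all links longer than a fixed distance are deleted, frequency reuse makes the capacity per cell grow like $\log P$. By Theorem 2, a model with bounded interference range therefore has a different high-SNR behavior from the network it approximates.

## IV. Conclusions

The capacity region of a large static cellular uplink has been determined to within a constant gap per cell. The capacity per cell is bounded in the transmit power, even with perfect channel knowledge and arbitrary codes. Diversity raises this bound only in proportion to $\log\log L$.

The constants are large and have not been optimized, so the results describe scaling and do not give a numerical design rule. Base-station cooperation, multiple antennas, and gain magnitudes that vary across subcarriers are not covered.

## Appendix A: Preliminaries

Fix a channel realization and a code of block length $n$. Stack real and imaginary parts, multiply by $\sqrt2$, and put $d=2nL$. Then
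$$Y_j=\sum_{u\in\mathcal U_j}\sqrt{g_{ju}}\,O_{ju}X_u+U_j,\qquad U_j=\sum_{u\notin\mathcal U_j}\sqrt{g_{ju}}\,O_{ju}X_u+Z_j .$$
Here $Z_j\sim\mathcal N(0,I_d)$, and the orthogonal matrix $O_{ju}$ rotates subcarrier $a$ by the angle $\theta_{ju}(a)$. The $X_u$ are independent and finitely supported, with $\mathbb E|X_u|^2\le dP$. The symbol $Z_S$ denotes a fresh $\mathcal N(0,S)$ vector, and $Z=Z_I$.

For independent $V$ and $U$, write
$$\mathsf M(V;U)=I(V;V+U)=h(V+U)-h(U).$$
All vectors have finite second moments, and every $U$ used here contains a nondegenerate Gaussian summand. The following standard facts will be used.

**(P1)** For independent $V,V',U,U'$,
$$\mathsf M(V;U+U')\le\mathsf M(V;U),\qquad \mathsf M(V+V';U)=\mathsf M(V;U)+\mathsf M(V';U+V).$$

**(P2)** Let the $V_k$ be arbitrarily dependent. Let the $U_k$ be independent of one another and of the $V_k$. Then
$$\mathsf M\Big(\sum_kV_k;\sum_kU_k\Big)\le\sum_k\mathsf M(V_k;U_k).$$
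Indeed, the sum is a function of the outputs $V_k+U_k$ of independent channels.

**(P3)** $\mathsf M(V;\sigma Z)\le\frac d2\log\big(1+\frac{\mathbb E|V-\mathbb EV|^2}{d\sigma^2}\big)\le\frac{\mathbb E|V|^2}{2\sigma^2}$.

**(P4)** The Fisher information matrix satisfies $J(Z_S)=S^{-1}$ and $J(U+V)\le J(U)$ for independent $U,V$. Moreover [25],
$$\tfrac{d}{dx}h(U+\sqrt x\,\Lambda Z)=\tfrac12\operatorname{tr}\big(J(U+\sqrt x\,\Lambda Z)\Lambda\Lambda^{\mathsf T}\big).$$

**(P5)** For finitely supported $X$, let $E_X(\tau)=\mathbb E\operatorname{Cov}(X\mid\sqrt\tau X+Z)$. Then $E_X(\tau)\le I/\tau$. For symmetric $D$ [26],
$$\tfrac{d}{dt}\Big|_{t=0}I\big(X;\sqrt\tau(I+tD)^{1/2}X+Z\big)=\tfrac\tau2\operatorname{tr}\big(DE_X(\tau)\big).$$

Define the *local covariance*
$$\Gamma(X)=\int_{1/2}^1E_X(\tau)\,d\tau,\qquad 0\le\Gamma(X)\le I .$$

The complexification of $\mathbb R^d$ is an orthogonal sum of $2L$ subspaces indexed by $a\in\{\pm1,\dots,\pm L\}$. On the $a$th subspace, $O_{ju}$ acts as the scalar $e^{i\theta_{ju}(a)}$, where $\theta_{ju}(-a)=-\theta_{ju}(a)$. Let $\mathcal A$ be the algebra of real matrices that are block diagonal in this decomposition. Its elements commute with every $O_{ju}$. Let $\mathcal P\Gamma\in\mathcal A$ denote the block-diagonal part of a real symmetric matrix $\Gamma$.

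For a set $\mathcal B$ of cells, "$u\in\mathcal B$" means that user $u$ belongs to a cell of $\mathcal B$.

**Lemma 1.** *Let $\mathcal B$ contain $K$ cells. There is a function $\lambda$ of the phases, with $\mathbb E\lambda\le C(\sqrt{qK}+\sqrt{\log 2L})$, such that for all matrices $0\le\mathbf J_j\le I$ and $0\le\Gamma_u\le I$,*
$$\sum_{j,u\in\mathcal B}\operatorname{tr}(\mathbf J_j\,\mathcal P\Gamma_u)\le\sum_{j,u\in\mathcal B}\operatorname{tr}\big(\mathbf J_jO_{ju}\Gamma_uO_{ju}^{\mathsf T}\big)+\lambda Kd\sqrt q .$$

*Proof.* In block form,
$$\operatorname{tr}\big(\mathbf J_jO_{ju}\Gamma_uO_{ju}^{\mathsf T}\big)=\sum_{a,b}e^{i(\theta_{ju}(a)-\theta_{ju}(b))}\operatorname{tr}\big(\mathbf J_j(a,b)^*\,\Gamma_u(a,b)\big).$$
The terms with $a=b$ add up to $\operatorname{tr}(\mathbf J_j\mathcal P\Gamma_u)$.

Let $\lambda$ be the maximum, over $a\ne b$, of the operator norm of the matrix $[e^{i(\theta_{ju}(a)-\theta_{ju}(b))}]_{j,u\in\mathcal B}$. After summing over $j$ and $u$, the term indexed by $(a,b)$ has modulus at most
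$$\lambda\Big(\sum_j\|\mathbf J_j(a,b)\|_F^2\Big)^{1/2}\Big(\sum_u\|\Gamma_u(a,b)\|_F^2\Big)^{1/2}.$$
By Cauchy–Schwarz, the sum over $(a,b)$ is at most $\lambda\sqrt{Kd}\sqrt{qKd}$.

Each of the matrices defining $\lambda$ has size at most $K\times qK$ and independent, bounded, mean-zero entries. Its norm therefore exceeds $C(\sqrt{qK}+t)$ with probability at most $4e^{-t^2}$ [27, Thm. 4.4.5]. A union bound over fewer than $4L^2$ matrices gives the bound on $\mathbb E\lambda$. ∎

## Appendix B: Saturation by Many Interferers

Let $X$ be finitely supported and let $\beta_\tau$ be an independent standard Brownian motion in $\mathbb R^d$. Consider the observation process $\tau X+\beta_\tau$. Let $\hat X_\tau$ be the conditional mean of $X$ given the path up to time $\tau$. Its error covariance is $E_X(\tau)$.

We call the path on $[0,\frac12]$ the *coarse observation* of $X$, denote it by $\mathcal Y$, and put $\xi=X-\hat X_{1/2}$. By (P5), $\mathbb E|\xi|^2\le2d$.

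**Lemma 2.** *For every integer $m\ge1$, there is a coupling of a standard Gaussian vector $G$ and $m$ copies $(X_k,\mathcal Y_k)$ of $(X,\mathcal Y)$ with the following properties.*

1. *$G,\mathcal Y_1,\dots,\mathcal Y_m$ are independent.*
2. *Given $\mathcal Y_1,\dots,\mathcal Y_m$, each $X_k$ has the law of $X$ given $\mathcal Y=\mathcal Y_k$.*
3. *$\sum_{k=1}^m\xi_k=\sqrt2\,m^{3/4}\,\Gamma(X)\,G+\mathcal E$, where $\mathbb E|\mathcal E|^2\le4md$.*

*Proof.* The innovation process $\nu_\tau=\beta_\tau+\int_0^\tau(X-\hat X_s)\,ds$ is a standard Brownian motion in the filtration of the observations [17, Thm. 7.12]. Hence $H=\sqrt2(\nu_1-\nu_{1/2})$ is standard Gaussian and independent of $\mathcal Y$.

The vector $\xi$ is independent of $\beta_1-\beta_{1/2}$. Also, $\mathbb E[\xi(X-\hat X_s)^{\mathsf T}]=E_X(s)$ for $s\ge\frac12$. Therefore $\mathbb E[\xi H^{\mathsf T}]=\sqrt2\,\Gamma(X)$.

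Let $F(H)=\mathbb E[\xi\mid H]$. It has mean zero, so its Hermite expansion is
$$F(H)=\sqrt2\,\Gamma(X)H+\sum_{\ell\ge2}F_\ell(H),\qquad \sum_{\ell\ge2}\mathbb E|F_\ell(H)|^2\le2d .$$

Put $t=m^{-1/4}$. Take independent standard Gaussian vectors $G,G_1,\dots,G_m$ and set $H_k=tG+\sqrt{1-t^2}\,G_k$. Given these vectors, draw the pairs $(X_k,\mathcal Y_k)$ independently, each from the law of $(X,\mathcal Y)$ given $H=H_k$.

Since $\mathcal Y$ is independent of $H$, the $\mathcal Y_k$ are independent of each other and of $(G,G_1,\dots,G_m)$. This gives properties 1 and 2.

Given $G$, the $\xi_k$ are i.i.d. Conditioning on $G$ multiplies the Hermite component of degree $\ell$ by $t^\ell$, so their common conditional mean is
$$t\sqrt2\,\Gamma(X)G+\sum_{\ell\ge2}t^\ell F_\ell(G).$$
Consequently
$$\mathcal E=m\sum_{\ell\ge2}t^\ell F_\ell(G)+\sum_k\big(\xi_k-\mathbb E[\xi_k\mid G]\big).$$
The two terms are orthogonal, so $\mathbb E|\mathcal E|^2\le(m^2t^4+m)\,2d=4md$. ∎

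The Gaussian term in Lemma 2 has variance of order $m^{3/2}$, while the error has variance of order $m$. The next lemma uses the range of signal levels between these two.

**Lemma 3.** *Let*
$$U=\sum_{u\in\mathcal V}\sqrt{g_u}\,O_uX_u+U'+\Pi^{-1/2}Z$$
*have independent summands, with $X_u$ finitely supported, $O_u$ orthogonal, and $0<g_-\le g_u\le g_+$. Let $m\ge1$ be an integer with $g_+\Pi m\le1$, and let $0<v\le2g_-m^{3/2}$. Then $\mathbf J=vJ(U+\sqrt vZ)$ and $\Gamma_u=\Gamma(X_u)$ satisfy*
$$\sum_{u\in\mathcal V}\operatorname{tr}\big(\mathbf JO_u\Gamma_uO_u^{\mathsf T}\big)\le d\sqrt{|\mathcal V|\Big(m^2\log(1+4|\mathcal V|)+8g_+\Pi m|\mathcal V|\Big)} .$$

*Proof.* Split the Gaussian summand of $U$ into independent parts: $N_0$ of variance $1/(2\Pi)$, and $N_1,\dots,N_m$ of variance $1/(2\Pi m)$ each. Assign the users of $\mathcal V$ independently and uniformly to groups $\mathcal V_1,\dots,\mathcal V_m$, and let
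$$U^{(k)}=\sum_{u\in\mathcal V_k}\sqrt{g_u}\,O_uX_u+N_k .$$
For every assignment, $U=U'+N_0+\sum_kU^{(k)}$. Below, information quantities are computed for a fixed assignment, and $\mathbb E_\pi$ averages over assignments.

*Step 1: each group hides a typical user.* Let $(X_u',\mathcal Y_u')$ be an independent copy of $X_u$ and its coarse observation $\mathcal Y_u$. Define
$$c_u=\mathbb E_\pi\, I\big(X'_u;\sqrt{g_u}\,O_uX'_u+U^{(1)}\,\big|\,\mathcal Y'_u\big).$$
Removing user $u$ from $U^{(1)}$, if it is present, can only increase this information. The copy may then be identified with user $u$ itself, placed in group 1. Hence
$$c_u\le m\,\mathbb E_\pi\big[\mathbf 1\{u\in\mathcal V_1\}\,I(X_u;U^{(1)}\mid\mathcal Y_u)\big].$$

The pairs $(X_u,\mathcal Y_u)$ are independent. Therefore
$$\sum_{u\in\mathcal V_1}I(X_u;U^{(1)}\mid\mathcal Y_u)\le I\big(X_{\mathcal V_1};U^{(1)}\mid\mathcal Y_{\mathcal V_1}\big)\le\tfrac d2\log\big(1+2g_+|\mathcal V|\cdot2\Pi m\big),$$
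where the last step uses (P3), Jensen's inequality and $\mathbb E|\xi_u|^2\le2d$. Since $g_+\Pi m\le1$,
$$\sum_{u\in\mathcal V}c_u\le\frac{md}2\log(1+4|\mathcal V|). \tag{3}$$

*Step 2: $U$ hides a Gaussian vector.* Fix $u$ and apply Lemma 2 to $X_u$, with the whole coupling independent of the summands of $U$. With $\Lambda_u=\sqrt{2g_u}\,m^{3/4}O_u\Gamma_u$,
$$\Lambda_uG=\sum_{k=1}^m\sqrt{g_u}\,O_u\xi_k-\sqrt{g_u}\,O_u\mathcal E .$$

By property 1, conditioning on $\mathcal Y_1,\dots,\mathcal Y_m$ does not change $\mathsf M(\Lambda_uG;U)$. Under this conditioning, discard $U'$ by (P1). Then apply (P2), pairing the $k$th term with $U^{(k)}$ and the last term with $N_0$.

By property 2, the $k$th term contributes $c_u$ after averaging over assignments. By (P3), the last term contributes at most $g_u\Pi\,\mathbb E|\mathcal E|^2$. Thus
$$\mathsf M(\Lambda_uG;U)\le m\,c_u+4g_+\Pi md . \tag{4}$$

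*Step 3: passage to Fisher information.* Since $v\le2g_um^{3/2}$, (P1) and (P4) give
$$\mathsf M(\Lambda_uG;U)\ge\mathsf M(\sqrt v\,O_u\Gamma_uG;U)=\frac12\int_0^v\operatorname{tr}\big(J(U+\sqrt x\,O_u\Gamma_uG)\,O_u\Gamma_u^2O_u^{\mathsf T}\big)\,dx .$$
For $x\le v$ we have $xO_u\Gamma_u^2O_u^{\mathsf T}\le vI$, so the Fisher matrix in the integrand is at least $J(U+\sqrt vZ)$. The integral is therefore at least $\operatorname{tr}(\mathbf JO_u\Gamma_u^2O_u^{\mathsf T})$. With (3) and (4), this yields
$$\sum_{u\in\mathcal V}\operatorname{tr}\big(\mathbf JO_u\Gamma_u^2O_u^{\mathsf T}\big)\le d\big(m^2\log(1+4|\mathcal V|)+8g_+\Pi m|\mathcal V|\big).$$

Finally, $0\le\mathbf J\le I$ by (P4), so $\operatorname{tr}(\mathbf JO_u\Gamma_uO_u^{\mathsf T})^2\le d\operatorname{tr}(\mathbf JO_u\Gamma_u^2O_u^{\mathsf T})$. Cauchy–Schwarz over $u$ completes the proof. ∎

## Appendix C: Proof of Theorem 2

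If $P\le1$, the MAC converse with the other cells removed gives $R(\Omega)\le\mathsf B_\Omega$, so we may take $\Delta=0$. Assume from now on that $P>1$.

### A. Floors and Ceilings

For positive definite $S,T\in\mathcal A$, define
$$\mu_j(S)=\mathsf M(Z_S;U_j),\qquad \psi_u(T)=\int_{1/2}^1\mathsf M(X_u;Z_{T/\tau})\,\frac{d\tau}\tau .$$
The function $\psi_u$ is nonincreasing in $T$, and
$$\tfrac12\,\mathsf M(X_u;Z_{2T})\le\psi_u(T)\le\mathsf M(X_u;Z_T).$$

Call $(S,T)$ a *$\Pi$-pair* if $S\le T\le\Pi S$. Its *cost* on a set $\mathcal B$ of cells is
$$\mathsf K_{\mathcal B}(S,T)=\frac2d\Big(\sum_{j\in\mathcal B}\mu_j(S)+2\sum_{u\in\mathcal B}\psi_u(T)\Big).$$
The cost is nonnegative and additive over cells.

Let $\Omega\subseteq\mathcal U_j$ and $V=\sum_{u\in\Omega}\sqrt{g_{ju}}\,O_{ju}X_u$. Fano's inequality, with the other messages of cell $j$ revealed, gives $\frac d2R(\Omega)\le\mathsf M(V;U_j)+o(n)$. For any $\Pi$-pair, (P1) gives
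$$\begin{aligned}
\mathsf M(V;U_j)&\le\mu_j(S)+\mathsf M(V;Z_S)\\
&\le\mu_j(S)+\mathsf M(V;Z_{S+2G_\Omega T})+\tfrac12\log\det\big(I+2G_\Omega S^{-1}T\big)\\
&\le\mu_j(S)+\sum_{u\in\Omega}\mathsf M(X_u;Z_{2T})+\tfrac d2\log(1+2G_\Omega\Pi).
\end{aligned}$$
The last line uses $g_{ju}\le G_\Omega$ and the fact that $T$ commutes with $O_{ju}$. Hence
$$e_j(R)\le\mathsf K_{\{j\}}(S,T)+\log(2\Pi)+o(1). \tag{5}$$

It remains to give each cell a pair with bounded $\Pi$, at bounded average cost.

### B. One Reduction Step

Let $c=\min\{\frac1{2\gamma},\frac12(\frac\gamma{\gamma'}-1)\}$. Given $\Pi$, set
$$x=\Pi^{c/10},\qquad m=\lceil x^{10}\rceil,\qquad r=\big\lceil(\Pi x^{13})^{1/\gamma}\big\rceil,\qquad \varepsilon=x^{-1/(8\gamma)},\qquad \kappa=\frac x\Pi .$$
Define $\Pi_*$ by
$$\Pi_*^{c/10}=\max\{6^{2\gamma},\,q^{16\gamma},\,\log2L\},$$
so that $\log\Pi_*\le C\log(2q+\log L)$.

An *$r$-block* is a rectangle of cells with both sides between $r$ and $2r$. Every rectangle with both sides at least $r$ can be partitioned into $r$-blocks.

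**Lemma 4.** *Let $\Pi\ge\Pi_*$ and let $\mathcal B$ be an $r$-block with $K$ cells. There is a function $\eta\ge0$ of the channel realization, with $\mathbb E\eta\le C\varepsilon^{1/2}\log\Pi$, that has the following property. For every code and every $\Pi$-pair $(S,T)$, there is a $(1+\Pi/x)$-pair $(S',T')$ with*
$$\mathsf K_{\mathcal B}(S',T')\le\mathsf K_{\mathcal B}(S,T)+K\eta .$$

*Proof.* Multiplying all inputs and noises by an invertible matrix in $\mathcal A$ preserves the form of the interference. It also preserves $\mu_j$ and $\psi_u$, provided $S$ and $T$ are transformed as covariances. We may therefore assume that $S=I$.

*Step 1: lowering the ceiling.* Over symmetric $Q\in\mathcal A$ with $Q\ge I/\Pi$, minimize
$$\Phi(Q)=\frac1K\sum_{u\in\mathcal B}\psi_u(Q^{-1})+\frac\varepsilon2\big(\operatorname{tr}Q-\log\det Q\big).$$
The function is continuous and coercive, so a minimizer $Q$ exists. Let $T_1=Q^{-1}$.

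The matrix $T^{-1}$ is feasible, and $\operatorname{tr}T^{-1}+\log\det T\le d+d\log\Pi$. Also $\operatorname{tr}Q-\log\det Q\ge d$. Comparing $\Phi(Q)$ with $\Phi(T^{-1})$ gives
$$\sum_{u\in\mathcal B}\psi_u(T_1)\le\sum_{u\in\mathcal B}\psi_u(T)+\tfrac12K\varepsilon d\log\Pi . \tag{6}$$

Let $\Gamma_u=\Gamma(Q^{1/2}X_u)$. For positive semidefinite $D\in\mathcal A$ and $t\ge0$, the matrix $Q^{1/2}(I+tD)Q^{1/2}$ is feasible. By (P5), the derivative of $\Phi$ at $t=0$ is
$$\tfrac12\operatorname{tr}\Big(D\Big[\frac1K\sum_{u\in\mathcal B}\mathcal P\Gamma_u+\varepsilon(Q-I)\Big]\Big),$$
and it must be nonnegative. The matrix in brackets lies in $\mathcal A$, so
$$\frac1K\sum_{u\in\mathcal B}\mathcal P\Gamma_u\ \ge\ \varepsilon(I-Q). \tag{7}$$

Now multiply all inputs and noises by $Q^{1/2}$. In the new coordinates $T_1=I$, $S=Q\ge I/\Pi$, and $\Gamma_u=\Gamma(X_u)$. For $j\in\mathcal B$ and $0<v\le\kappa$, let
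$$\mathbf J_j(v)=v\,J(U_j+Z_S+\sqrt vZ).$$
By (P4), $0\le\mathbf J_j(v)\le I$ and $\mathbf J_j(v)\le vQ^{-1}\le v\Pi I$.

*Step 2: typical links.* Call a pair $j,u\in\mathcal B$ *typical* if the cell of $u$ is at distance at least $\rho=rx^{-1/\gamma}$ from $j$ and $x^{-1/4}\le f_{ju}\le x^{1/4}$. Since $\rho\ge1$, in-cell pairs are not typical.

Let $\omega_0$ be the number of atypical pairs divided by $K^2$. At most $9\rho^2$ cells lie within distance $\rho$ of $j$, and $K\ge r^2$. By (1) and Markov's inequality,
$$\mathbb E\omega_0\le q\big(9x^{-2/\gamma}+2Ax^{-1/8}\big)\le Cq\varepsilon^2 .$$

Distances within $\mathcal B$ are less than $3r$, and $\Pi x^{13}\le r^\gamma\le2^\gamma\Pi x^{13}$. Typical links therefore satisfy
$$g_-:=\frac{6^{-\gamma}x^{-1/4}}{\Pi x^{13}}\ \le\ g_{ju}\ \le\ \frac{x^{5/4}}{\Pi x^{13}}=:g_+ .$$
Since $x^{10}\le m\le2x^{10}$ and $x\ge6^{2\gamma}$,
$$g_+\Pi m\le2x^{-7/4}\le1,\qquad 2g_-m^{3/2}\ge\frac{2\cdot6^{-\gamma}x^{7/4}}\Pi\ge\kappa .$$

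For each $j$, Lemma 3 thus applies to $U=U_j+Z_S$, with $\mathcal V$ the set of users typical for $j$ and any $v\le\kappa$. Using $|\mathcal V|\le qK$, it gives
$$\frac1{Kd}\sum_{u\in\mathcal V}\operatorname{tr}\big(\mathbf J_j(v)O_{ju}\Gamma_uO_{ju}^{\mathsf T}\big)\le q\sqrt{\frac{m^2\log(1+4qK)}K+16x^{-7/4}}\le C_0\,q\varepsilon^2 \tag{8}$$
for a constant $C_0$. The last step uses $r\ge\Pi^{1/\gamma}\ge x^{20}$. This implies $m^2\le4r$, and also $q\le r$, while $r^2\le K\le4r^2$.

*Step 3: the Fisher information is small.* Let
$$y(v)=\frac1{Kd}\sum_{j\in\mathcal B}\operatorname{tr}\mathbf J_j(v).$$
By (7) and $\operatorname{tr}(\mathbf J_j(v)Q)\le vd$,
$$\varepsilon\big(y(v)-v\big)\le\frac1{K^2d}\sum_{j,u\in\mathcal B}\operatorname{tr}\big(\mathbf J_j(v)\,\mathcal P\Gamma_u\big).$$
Apply Lemma 1 to the right side. Bound the typical pairs by (8), and each atypical pair by $d$. This gives $y(v)\le v+\omega$ for all $v\le\kappa$, where
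$$\omega=\frac1\varepsilon\Big(C_0\,q\varepsilon^2+\omega_0+\frac{\lambda\sqrt q}K\Big)$$
does not depend on the code. Since $\log2L\le x$ and $K\ge x^{40}$, we have $\mathbb E\lambda\sqrt q/K\le Cq/x\le Cq\varepsilon^2$. Since $q\le\varepsilon^{-1/2}$, it follows that $\mathbb E\omega\le Cq\varepsilon\le C\varepsilon^{1/2}$.

*Step 4: raising the floor.* Put
$$S'=S+\kappa T_1,\qquad T'=T_1+S' .$$
Then $S'\le T'\le(1+1/\kappa)S'$, so $(S',T')$ is a $(1+\Pi/x)$-pair. Also $\psi_u(T')\le\psi_u(T_1)$.

By (P1) and (P4),
$$\frac2{Kd}\sum_{j\in\mathcal B}\big(\mu_j(S')-\mu_j(S)\big)=\int_0^\kappa y(v)\,\frac{dv}v\le\frac1\Pi+2(\kappa+\omega)\log\Pi .$$
Here we used $y(v)\le v\Pi$ for $v\le\Pi^{-2}$, and $y(v)\le\kappa+\omega$ on the rest of the range. Both $1/\Pi$ and $\kappa$ are at most $\varepsilon$. Together with (6), this proves the lemma with $\eta=(5\varepsilon+2\omega)\log\Pi$. ∎

### C. Iteration

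Start with $\Pi_0=P$ and the pair $(S,T)=(qI,\,qPI)$ on the whole network. By (P1) and (P3), $\mu_j(S)\le\frac d2\log(1+q)$ and $\psi_u(T)\le\frac d{2q}$. The initial cost is therefore at most $N(\log(1+q)+2)$.

While $\Pi_i\ge\Pi_*$, let $r_i$ and $x_i$ be the parameters associated with $\Pi_i$. Partition each current block into $r_i$-blocks, each of which inherits the pair of its parent. Apply Lemma 4 to every new block, and set
$$\Pi_{i+1}=1+\Pi_i/x_i\le\Pi_i/2 .$$

The partitions exist. Indeed, the $r_i$ are nonincreasing, and $r_0=\lceil P^{(1+1.3c)/\gamma}\rceil\le W$ by (2) and the choice of $c$. Neither the blocks nor the $\Pi_i$ depend on the code or on the channel realization.

When the iteration stops, every cell has a $\Pi_*$-pair. Summing (5) over the cells gives
$$\frac1N\sum_je_j(R)\le\Delta+o(1),\qquad \Delta:=\log(1+q)+2+\log(2\Pi_*)+\frac1N\sum_i\sum_{\mathcal B}|\mathcal B|\,\eta_{i,\mathcal B},$$
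where $\eta_{i,\mathcal B}$ is the function given by Lemma 4 for block $\mathcal B$ at stage $i$.

The quantity $\Delta$ does not depend on the code or on $n$. Letting $n\to\infty$ and taking closures proves the inequality on all of $\mathcal C$.

The last term of $\Delta$ has expectation at most
$$C\sum_i\Pi_i^{-c/(160\gamma)}\log\Pi_i .$$
This is at most a constant $C$, because the $\Pi_i$ exceed 1 and decrease at least geometrically. Hence $\mathbb E\Delta\le C\log(2q+\log L)$.

The bound on $C_\Sigma$ follows by taking $\Omega=\mathcal U_j$ in each cell. ∎

## Appendix D: Proof of the Lower Bound in Theorem 4

In this appendix, constants may also depend on $q$. By Theorem 1 and Jensen's inequality, $\mathbb EC_\Sigma/N$ is at least a positive constant. It therefore suffices to treat large values of $\min\{P,\log L\}$.

Activate one user per cell. Choose an integer $k$ with $4\le k\le W$, and partition the network into $k$-blocks.

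*Pairing the subcarriers.* Let $s=k^{\lceil\gamma\rceil}$ and divide the circle into $2s$ equal arcs. A block has at most $16k^4$ active internal links. The *pattern* of a subcarrier is the list of arcs that contain the phases of these links. There are $M\le(2s)^{16k^4}$ patterns, and they are equally likely.

Two patterns *match* if they agree on every direct link and are antipodal on every cross link. Each pattern matches exactly one other. Within each block, form as many disjoint pairs of subcarriers with matching patterns as possible.

The counts of two matching patterns have a mean-square difference of $2L/M$. The expected number of unpaired subcarriers is therefore at most $\frac M2\sqrt{2L/M}$, which is at most $L/2$ if $L\ge2M$. In that case the expected number of pairs is at least $L/4$.

*Transmission.* Each active user sends the same Gaussian symbol of power $P$ on both subcarriers of a pair. Its receiver adds the two outputs. In this sum:

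- the desired signal has power at least $P/A$;
- the noise has power 2;
- an interferer in the same block contributes power at most $(\pi/s)^2g_{ju}P$;
- any other interferer contributes power at most $4g_{ju}P$.

At least a quarter of the cells are at distance at least $k/4$ from all other blocks. For such a cell, the total interference power is bounded by a function of the gains alone, and the mean of this bound is at most $CPk^{2-\gamma}$.

Treat the interference as noise. The gains are independent of the phases, so Jensen's inequality gives
$$\frac{\mathbb EC_\Sigma}N\ge\frac1{16}\log\Big(1+\frac{\min\{P,k^{\gamma-2}\}}C\Big).$$

For a sufficiently small constant $c_3>0$, the choice $k=\min\{W,\lfloor c_3(\log L)^{1/5}\rfloor\}$ ensures $L\ge2M$. Since $W\ge P^{1/\gamma}$, this $k$ is at least a fixed positive power of $\min\{P,\log L\}$ when the latter is large. The lower bound follows. ∎
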